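\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\ov}{\overline}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Bounds for the number of negations in linear-size circuits
for counting and inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We prove that a circuit with $O(\log n)$ negations that inverts
$n$ Boolean variables has superlinear size. This answers a
question of Tur\'an, and no restriction on the depth is needed.
The same holds for the counting, parity and majority functions.
More precisely, for every fixed integer $c\ge1$, circuits with
$c\log n$ negations need $\Omega(n\log^{(3c+3)}n)$ gates, while
$(c+o(1))\log n$ negations allow $O(n\log^{(c)}n)$ gates. The
number of negations necessary and sufficient for linear size is
$\log n\cdot(\log^*n)^{1+o(1)}$.
\end{abstract}

\section{Introduction}

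The subject of this paper is circuits over the basis
$\{\wedge,\vee,\neg\}$ with few NOT gates. Let $L_t(f)$ be the
least number of gates in a circuit for $f$ with at most $t$ NOT
gates. For the basic notions see~\cite{ju}. Logarithms are binary,
$\log^{(i)}$ is the $i$-th iterate of $\max\{1,\log x\}$, and
$\log^*n$ is the least $i$ with $\log^{(i)}n=1$.

The central operator in this model is the inverter
$I_n(x_1,\ldots,x_n)=(\ov x_1,\ldots,\ov x_n)$. By De Morgan's
laws, a function with a circuit of size $s$ satisfies
$L_t(f)\le 2s+L_t(I_n)$. Thus $L_t(I_n)$ bounds the price of
limiting the negations in any circuit.

Markov~\cite{ma} showed that $I_n$ can be computed with
$\lceil\log(n+1)\rceil$ negations and no fewer. Fischer~\cite{fi}
attained this number in polynomial size, and Beals, Nishino and
Tanaka~\cite{bnt} attained it in size $O(n\log n)$ and depth
$O(\log n)$. The paper~\cite{bnt} records a question of Tur\'an:
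must an inverter with $O(\log n)$ negations and depth $O(\log n)$
have superlinear size? Morizumi and Suzuki~\cite{ms} came close to
a negative answer by constructing inverters of size $O(n)$ whose
depth and number of negations are $\log^{1+o(1)}n$.

The earlier lower bounds concern the minimum possible number of
negations. For $n=2^r-1$ they are $8n-O(\log n)$ for the inverter
and $6n-O(\log n)$ for parity~\cite{imt}. A bound
$\Omega(n\log n)$ was obtained for such inverters under further
assumptions, including optimality of the depth~\cite{st}. The
methods that give superpolynomial bounds with few negations
(see~\cite{ju} and the recent papers~\cite{an,ka}) need functions
that are hard for monotone circuits, and do not apply here.

Let $f_n$ be the inverter, the counting function $C_n$ (the binary
representation of $x_1+\ldots+x_n$), parity or majority. We will
show that for every integer $c\ge0$
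\begin{equation}\label{low}
L_{c\log n}(f_n)=\Omega\left(n\log^{(3c+3)}n\right),
\end{equation}
with an absolute implied constant. So the answer to Tur\'an's
question is positive, at any depth. The case $c=0$ is that of
monotone circuits for majority. Recall that $C_n$, and hence every
symmetric function, has linear complexity when negations are not
limited.

An iterated logarithm in~(\ref{low}) is unavoidable. We will also
show that for every integer $c\ge1$
\begin{equation}\label{up}
L_{(1+o(1))c\log n}(f_n)=O\left(n\log^{(c)}n+n\lambda(n)\right),
\qquad \lambda(n)=(\log^*n)^{O(1)},
\end{equation}
uniformly in $c$, and that
\begin{equation}\label{lin}
L_t(f_n)=O(n)\quad\mbox{for some}\quad
t=O\left(\log n\cdot\log^*n\cdot2^{\log^*\log^*n}\right).
\end{equation}
By~(\ref{low}), linear size requires
$t\ge\frac13\log n\,(\log^*n-O(1))$. Hence the threshold for
linear size is $\log n\cdot(\log^*n)^{1+o(1)}$. We do not know
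whether the last factor in~(\ref{lin}) is needed, nor where the
true number of iterations lies between~(\ref{low}) and~(\ref{up}).

The upper bounds share with Sergeev~\cite{se} the idea of changing the
encoding of bits inside a carry save adder (CSA). If a group of
bits is replaced by its sorted version, for instance $u,v$ by
$(u\vee v,\,uv)$, then the high outputs of the adder become
monotone. In~\cite{se} this shortens formulae. Here we apply it to
large groups in order to save negations. We arrange that almost
all groups have the same high digit, and then the low digits of
these groups are computed monotonically as well.

The lower bound uses sorted tuples as a tool of analysis. Each
gate receives a sorted tuple of its own values. A sorted tuple has
at most one jump, so the gates are divided among the variables.
This lets us cut off a constant fraction of the variables from the
first $\log n-O(1)$ negations of a linear-size circuit.

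\section{Upper bounds}

It suffices to treat the inverter. Write $I_t(n)=L_t(I_n)$. After
padding with zeros we may assume that $n$ is a large power of two.
The parameters $q$, $r$, $b$ of this section are also powers of
two, and they are at least~2.

Call a bit {\it paired} if the circuit has computed both the bit
and its negation. A computation on paired bits can be performed
with paired results, without NOT gates, at twice its usual cost.
Selecting one of several arbitrary bits under the control of
paired bits needs no NOT gates either. The {\it sorted code} of an
integer $v\in[0,w]$ is the tuple $([v\ge1],\ldots,[v\ge w])$,
where brackets denote the truth value.

We use the following known results.

(a) There is a network of $O(m\log m)$ comparators
$(u,v)\to(u\vee v,\,uv)$ that sorts $m$ bits~\cite{aks}. In
particular, it adds numbers given in sorted code. From the
negations of its outputs one obtains the negations of its inputs
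with $O(m\log m)$ more monotone gates. For this, as in~\cite{bnt},
apply the identity $\ov u=\ov{u\vee v}\vee v\cdot\ov{uv}$ to the
comparators in reverse order.

(b) $I_{\lceil\log(m+1)\rceil}(m)=O(m\log m)$~\cite{bnt}.

(c) Given $m$ items, some of them marked, one can permute them so
that the marked items come first by a circuit of size
$O(m\lambda(m))$, where $\lambda(m)$ is a fixed power of
$\log^*m$. The items (here single bits) pass only through
selectors, and the control bits of the selectors depend only on
the marks. This is the tight compaction circuit of Asharov, Lin
and Shi~\cite{als}.

If the marks are paired, then the circuit~(c) needs no NOT gates.
The inverse permutation has the same cost: going backwards, assign
to each node the disjunction of the values of those selectors that
select it.

\medskip
\noindent {\bf 1. The basic CSA.}

Sort a block of $qr$ bits with sum $v$, obtaining $z_i=[v\ge i]$.
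Let $h=\lfloor v/r\rfloor$. The $q$ bits
$z_r,z_{2r},\ldots,z_{qr}$ form the sorted code of $h$. Call them
{\it high}. The $r$ {\it low} bits $y_i=[v-hr\ge i]$ satisfy
\begin{equation}\label{csa}
y_i=\bigvee_{0\le k<q}[h=k]\,z_{kr+i},\qquad
z_{kr+i}=[h>k]\vee[h=k]\,y_i .
\end{equation}
Once the high bits are paired, the first formula gives the low
bits. Once the low bits are paired too, the second formula pairs
all $z_i$, and (a) pairs the inputs of the block. All this takes
$O(qr\log(qr))$ monotone gates.

Split $n$ inputs into blocks with $r=q$. Use one inverter for all
the high bits and another for all the low bits. For $q^2\le n$ we
get
\begin{equation}\label{dbl}
I_{2t}(n)\le2I_t(n/q)+O(n\log q).
\end{equation}
This recursion is in the spirit of~\cite{fi,ms}. With
$q=\Theta(\log n)$ and~(b) it proves~(\ref{up}) for $c=2$.
However, every application doubles the number of negations. We are
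going to replace the first inverter by a cheaper circuit that may
fail on a few bits.

\medskip
\noindent {\bf 2. Inversion of almost all bits.}

{\it There is an integer $\kappa\ge1$ with the following property.
Let $2\le1/\delta\le(\log\log n)^3$. Then there is a circuit with
$O(n\delta^{-\kappa})$ gates, among them
$\log n+(\log\log n)^{O(1)}$ negations, that computes paired marks
$e_1,\ldots,e_n$ and bits $x'_1,\ldots,x'_n$. On every input, at
most $\delta n$ marks equal~$1$, and $x'_i=\ov x_i$ whenever
$e_i=0$.}

The circuit has stages $s=1,\ldots,\lceil\log\log n\rceil$. Stage
$s$ receives $m$ integers from $[0,w]$ in sorted code, where
$mw=n/2^{s-1}$. Initially $m=n$ and $w=1$. Put
$$ \eta=\frac{\delta}{10s^2},\qquad
\frac{256}{\eta}\le b<\frac{512}{\eta},\qquad W=bw. $$
The stage permutes the numbers by a permutation $\pi$, splits them
into blocks of $b$, and computes the sorted code of the sum $v$ of
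each block. Of this code it keeps only the bits numbered
$a+1,\ldots,a+W/2$. The offset $a\in\{0,W/4,W/2\}$ plays the role
of a high digit common to all blocks. (Truncation to the probable
range is familiar from probabilistic selection
networks~\cite{lms}.) The output of the stage is $m/b$ integers
from $[0,W/2]$. The product of all the values of $b$ is
$n^{o(1)}$, so it divides~$n$.

Call a block {\it bad} if
\begin{equation}\label{bad}
a>0\ \mbox{ and }\ v\le a,\qquad\mbox{or}\qquad
a<W/2\ \mbox{ and }\ v\ge a+W/2 .
\end{equation}
Given $a$, the two conditions can be read from the first and the
last kept bit. In a block that is not bad, the discarded bits
below the kept ones are all 1, and those above are all 0.

It remains to choose $\pi$ and $a$. Let $\mu$ be the average of
the block sums, which does not depend on $\pi$. There is a fixed
list of $O(\eta^{-1}\log(w+1))$ permutations such that, for every
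input, some permutation of the list gives $|v-\mu|<W/8$ in all but
an $\eta$ fraction of the blocks, see Appendix. Take $a=0$ if
$\mu\le3W/8$, take $a=W/2$ if $\mu\ge5W/8$, and take $a=W/4$
otherwise. Then a block with $|v-\mu|<W/8$ is not bad. So some
pair $(\pi,a)$ has at most an $\eta$ fraction of bad blocks.

The circuit tries all pairs $(\pi,a)$. The fraction of ones among
$k$ bits can be found within $\pm\eta$, in paired form, with
$k\eta^{-O(1)}$ gates and $O(1/\eta)$ negations, see Appendix.
Apply this to the two conditions~(\ref{bad}), and choose the pair
with the least estimated fraction of bad blocks. Each estimate has
error at most $2\eta$, so the chosen pair has at most a $5\eta$
fraction of bad blocks. The choice is given by paired bits. Hence
the stage can now be performed with the chosen $\pi$ and $a$ by
means of selectors and~(a).

Since $\log W=O(s\log(s/\delta))$, stage $s$ has
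$2^{-s}n(s/\delta)^{O(1)}$ gates and $(s/\delta)^{O(1)}$
negations. After the last stage at most $n/\log n$ bits remain.
Invert them by~(b) with $O(n)$ gates.

Now go through the stages backwards. For each number we keep a
paired mark and candidate negations of its code, which are correct
if the mark is~0. After the last stage all marks are~0. Suppose
that the output of a block has mark $e$. Let $\beta$ be the
indicator that the block is bad. Compute $\beta$ and $\ov\beta$
monotonically from the kept bits, their candidate negations and
the paired description of $a$. The two results are correct if
$e=0$, so the bits $e\vee\beta$ and $\ov e\cdot\ov\beta$ are
complementary in every case. They form the mark of each of the $b$
inputs of the block. Extend the candidate negations by $a$ zeros
below and by ones above, and run the sorting network backwards as
in~(a). If the new mark is 0, the results are correct. Finally,
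undo~$\pi$.

The backward pass obeys the same size bound and has no negations.
Each block of a given stage originates from the same number of
variables. So the fraction of marked variables is at most
$\sum_s\delta/(2s^2)<\delta$. Summing the costs over $s$ completes
the proof.

\medskip
\noindent {\bf 3. The main CSA.}

{\it If $q\le4\log\log n$, then for some
$\tau=\log n+(\log\log n)^{O(1)}$}
\begin{equation}\label{add}
I_{t+\tau}(n)\le I_t(2n/q)+O\bigl(n\log q+n\lambda(n)\bigr).
\end{equation}

Use the basic CSA with $r=q^{2\kappa}$. Apply the preceding
circuit with $\delta=q^{-2}$ to the $n/r$ high bits. This costs
$O(n)$ gates and at most $\tau$ negations. Mark a block if one of
its $q$ high bits is marked. At most a $1/q$ fraction of the
blocks are marked, so (c) collects their inputs on $n/q$ wires.

In every block compute the low bits by~(\ref{csa}), using the
candidate negations of the high bits. This gives $n/q$ more wires,
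and their values are correct in the unmarked blocks. Feed all
$2n/q$ wires to one inverter. The negated inputs of an unmarked
block are then recovered by~(\ref{csa}) and~(a). Those of a marked
block are recovered by reversing~(c). The paired mark selects the
appropriate result. This proves~(\ref{add}).

\medskip
\noindent {\bf 4. Proof of (\ref{up}) and (\ref{lin}).}

The cases $c=1,2$ of~(\ref{up}) are already known, so let $c\ge3$.
Put $q_0=1+\lceil\log^{(c)}n\rceil$ and $q_i=2^{q_{i-1}}$. Stop at
the first $i\ge1$ with $q_i\ge\log\log n$, and replace this last
term by the least power of two that is at least $\log\log n$.
Apply~(\ref{add}) with $q_1,q_2,\ldots$ in turn. There are at most
$c-2$ applications.

The numbers of bits are $n_0=n$ and
$n_i=2n_{i-1}/q_i\le n_{i-1}/2$, and all of them exceed $\sqrt n$.
For $i\ge2$ we have
$n_{i-1}\log q_i\le n_{i-1}q_{i-1}=2n_{i-2}$. So the total cost is
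$O(nq_0+n\lambda(n))$. At most $2n/\log\log n$ bits remain. By the
case $c=2$ they are inverted with $O(n)$ gates and $2\log n+O(1)$
negations. This proves~(\ref{up}).

For $c=\log^*n$ we get $O(n\lambda(n))$ gates and
$O(\log n\log^*n)$ negations. To remove the factor $\lambda(n)$,
first apply~(\ref{dbl}) recursively with $q_1=4$,
$q_i=2^{q_{i-1}}$, up to the first $u$ with $q_u\ge\lambda(n)$.
Then $u\le\log^*\log^*n+O(1)$. The total number of bits at each
level of the recursion obeys the same recurrence as $n_i$, so
these levels cost $O(n)$. We are left with $2^u$ inverters, each
on $n^{1-o(1)}$ bits, with $O(n/\lambda(n))$ inputs in total.
Implement them by~(\ref{up}) with $c=\log^*n$. This
proves~(\ref{lin}).

\section{Lower bounds}

We prove~(\ref{low}) for every symmetric function whose values at
the weights $\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor+1$
differ. This covers majority and parity. It also covers $C_n$,
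which has parity as an output, and $I_n$, from which parity is
obtained by $O(n)$ monotone gates. If $n$ is odd, set one variable
to zero. So let $n$ be even.

Identify the variables with $1,\ldots,n$, and an assignment with
the set $A$ of its ones. Write $A+x$ for $A\cup\{x\}$, and $g(A)$
for the value of a node $g$. In this section a circuit may contain
constants and identity gates, and every node has fan-in and
fan-out at most~2. A circuit of size $S$ is brought to this form
by adding at most $2S$ identity gates. Distances are measured in
the underlying undirected graph. A ball of radius $\rho$ contains
at most $5^{\rho}$ nodes.

Suppose that the circuit has at most $Kn$ nodes, where $K\ge1$ is
an integer. Put
$$ D=8K,\qquad \ell=8\cdot5^D,\qquad s=5^{2D\ell},\qquad
\gamma=4^{-s},\qquad \varphi(K)=\gamma^{-3}. $$
Let $B(x)$ be the set of variables within distance $2D\ell$ of
$x$. Then $|B(x)|\le s$, and each variable lies in at most $s$
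sets $B(x)$.

Let $M$ be a monotone circuit obtained by replacing all NOT gates
with constants. We keep the distances of the original graph. Say
that a variable $x\notin A$ is {\it hidden in $M$ at $A$} if every
node of $M$ at distance more than $D$ from $x$ has equal values at
$A$ and $A+x$.

\medskip
\noindent {\bf 1. Hiding one variable.}

{\it For every $M$ and $A$, all but at most $n/4$ of the variables
$x\notin A$ have the following property: there is a set
$U\subseteq B(x)\setminus\{x\}$ such that $x$ is hidden in $M$ at
$A\cup U$.}

For a node $g$ of $M$ and a level $i=0,\ldots,\ell$ define
$$ \sigma_i(g,y)=
g\bigl(A\cup\{z\le y:\ \dist(z,g)\le2Di\}\bigr),
\qquad y=0,\ldots,n. $$
These bits are nondecreasing in both $y$ and $i$. So for a fixed
$i$ they form a sorted tuple. Say that $g$ {\it jumps at $x$} if
$\sigma_i(g,x-1)=0$ and $\sigma_i(g,x)=1$. On each level a node
jumps at most once, and an input $x\notin A$ jumps at $x$.

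There are at most $5^Dn$ pairs $(g,x)$ with $\dist(g,x)\le D$. For
each of them, $\sigma_i(g,x)$ changes at most once as $i$ grows.
Therefore we can fix a level $i<\ell$ such that all but at most
$n/8$ variables $x$ satisfy
\begin{equation}\label{stab}
\sigma_{i+1}(g,x)=\sigma_i(g,x)\qquad
\mbox{whenever }\dist(g,x)\le D.
\end{equation}

For $x\notin A$ let $R(x)$ consist of the nodes reachable from $x$
by directed paths of $M$ all of whose nodes jump at $x$. These
sets are disjoint. Hence $|R(x)|\le D$ for all but at most
$Kn/D=n/8$ variables $x\notin A$. Take any $x\notin A$ that
satisfies both this inequality and~(\ref{stab}), and put
$$ U=\{z<x:\ \dist(z,x)\le(2i+1)D\}. $$

Consider a gate $g\notin R(x)$ with an input in $R(x)$. It is
within distance $D$ of $x$, and it does not jump at $x$. There are
two cases. If $\sigma_i(g,x-1)=1$, then $g(A\cup U)=1$, because
$U$ contains every $z<x$ within distance $2Di$ of $g$. If
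$\sigma_i(g,x)=0$, then
$$ g(A\cup U+x)\le\sigma_{i+1}(g,x)=0 $$
by~(\ref{stab}), because $U+x$ lies within distance $2D(i+1)$ of
$g$. In both cases $g$ has equal values at $A\cup U$ and
$A\cup U+x$. By induction in topological order, so does every node
outside $R(x)$. Since $R(x)$ lies within distance $D$ of $x$, the
claim follows.

\medskip
\noindent {\bf 2. Hiding many variables.}

{\it Let the variables of a set $H$ be hidden in $M$ at $A$, and
let their pairwise distances exceed $2D+2$. Then every node of $M$
at distance more than $D$ from $H$ has equal values at $A$ and
$A\cup H$.}

We prove this by induction in topological order, together with the
assertion that $g(A\cup H)=g(A+x)$ if $x\in H$ and
$\dist(g,x)\le D$. Both are clear for variables and constants. Let
a gate $g$ be within distance $D+1$ of some $x\in H$. Its inputs
are at distance more than $D$ from $H\setminus\{x\}$. By the
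induction hypothesis, and since $x$ is hidden, they have equal
values at $A\cup H$ and $A+x$. So $g(A\cup H)=g(A+x)$, and this
equals $g(A)$ if $\dist(g,x)=D+1$. The inputs of any other gate
are at distance more than $D$ from $H$, so that gate keeps its
value.

\medskip
\noindent {\bf 3. Elimination of negations.}

Call a circuit with an even number $n\ge2$ of variables {\it
sensitive} if, whenever $|A|=n/2$ and $x\notin A$, some NOT gate
has different values at $A$ and $A+x$.

{\it Let a sensitive circuit have $n\ge\varphi(K)$ variables, at
most $Kn$ nodes and $t$ NOT gates. Then there is a sensitive
circuit with the same number of nodes, at least $2\gamma n$
variables and $t-\lfloor\log(n/\varphi(K))\rfloor$ NOT gates.}

Number the NOT gates in topological order, and let $g_i$ be the
input of the $i$-th one. Put
$$ j=\min\{t,\ \lfloor\log(\gamma^3n)\rfloor\},\qquad
Z(A)=\sum_{i=1}^j2^{j-i}g_i(A). $$
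The node $g_i$ is a monotone function of the variables and of the
outputs of the first $i-1$ NOT gates. So if $A\subseteq A'$, then
the first $g_i$ that differs at $A$ and $A'$ changes from 0 to 1.
Thus $Z$ is nondecreasing. (This is Markov's
argument~\cite{ma,bnt}.)

For $a=\sum2^{j-i}a_i$ with $a_i\in\{0,1\}$, let $M_a$ be obtained
by replacing the $i$-th NOT gate with the constant $\ov a_i$ for
$i\le j$, and with 0 for $i>j$. Induction on $i$ shows that
\begin{equation}\label{cons}
Z(A)=a\quad\Longleftrightarrow\quad
g_i(A)=a_i\ \mbox{ in }M_a\ \mbox{ for all }i\le j.
\end{equation}
Say simply that $x$ is {\it hidden at $A$} if it is hidden in
$M_{Z(A)}$ at $A$. We look for one assignment at which many
variables are hidden.

Let $A$ contain each variable independently with probability $p$.
Let $\pi_y$ be the probability that
$Z(A+y)\ne Z(A\setminus\{y\})$. Since $Z$ is nondecreasing and
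integer-valued, the Margulis--Russo formula gives
$$ \frac{d}{dp}\,\mathbb E\,Z(A)=
\sum_y\mathbb E\bigl(Z(A+y)-Z(A\setminus\{y\})\bigr)
\ge\sum_y\pi_y. $$
As $0\le Z<2^j$, we can fix
$p\in[\frac12-3\gamma,\,\frac12-2\gamma]$ with
$\sum_y\pi_y\le2^j/\gamma\le\gamma^2n$.

Let $Q(A,x)$ be the subcube of assignments that agree with $A$
outside $B(x)$. Given this subcube, each of its points has
conditional probability at least $3^{-s}$. If $Z$ is not constant
on it, then at one of its points $Z$ is changed by flipping some
$y\in B(x)$. So this happens with probability at most
$3^s\sum_{y\in B(x)}\pi_y$. Summing over $x$, the expected number
of variables $x$ for which $Z$ is not constant on $Q(A,x)$ is at
most
$$ 3^ss\gamma^2n\le n/8 . $$

Apply part 1 to $M_{Z(A)}$ and $A$. If $x$ has the property stated
there and $Z$ is constant on $Q(A,x)$, then $x$ is hidden at some
point of $Q(A,x)$. The expected number of such $x$ is at least
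$(1-p)n-n/4-n/8\ge n/8$. Using the bound $3^{-s}$ once more, we
see that the expected number of variables hidden at $A$ itself is
at least $3^{-s}n/8$. (Such local modification arguments are
standard in percolation theory.)

By Chebyshev's inequality, $|A|$ deviates from $pn$ by more than
$\gamma n$ with probability at most $1/(4\gamma^2n)\le\gamma/4$.
Therefore we can fix an assignment $A$ with at least $3^{-s}n/16$
hidden variables and with
$$ h=n/2-|A|\in[\gamma n,\,4\gamma n]. $$
Choose hidden variables greedily, keeping their pairwise distances
greater than $2D+2$. We obtain at least
$$ \frac{3^{-s}n}{16\cdot5^{2D+2}}\ge9\gamma n $$
of them. Each of the nodes $g_1,\ldots,g_j$ is within distance $D$
of at most one chosen variable. Discard these variables. Since
$j\le\gamma n$, at least $8\gamma n\ge2h$ remain. Let $H$ consist
of exactly $2h$ of them.

Apply part 2 to $M_{Z(A)}$ and any subset $H'\subseteq H$.
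Together with~(\ref{cons}) it gives $Z(A\cup H')=Z(A)$. So after
the variables outside $H$ are fixed according to $A$, the first
$j$ NOT gates can be replaced by constants. If $|H'|=h$, then
$|A\cup H'|=n/2$. Hence the resulting circuit on $H$ is sensitive.
In particular it still has a NOT gate. So $j<t$, which means that
$j=\lfloor\log(n/\varphi(K))\rfloor$. The claim is proved.

\medskip
\noindent {\bf 4. Proof of (\ref{low}).}

Take a circuit of size $S$ with $t\le c\log n$ negations for our
symmetric function. The function depends on all its variables, so
$S\ge n-1$. Attach a NOT gate to the output and bound the fan-out.
We get a sensitive circuit with $t+1$ NOT gates and $N$ nodes,
where $n\le N\le K_0n$ for an integer $K_0=O(S/n)$.

Put $K_{i+1}=\varphi(K_i)$ and $r=c+1$. Suppose that $K_r^5\le n$.
Then part 3 can be applied $r$ times. Indeed, let $n_i$ be the
number of variables after $i$ steps. Since
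$K/(2\gamma)\le\varphi(K)$, we have $N\le K_in_i$ by induction,
and so $n_i\ge n/K_i\ge K_{i+1}$ for $i<r$. At least one NOT gate
survives. Therefore
$$ t\ge\sum_{i=0}^{r-1}\left(\log\frac{n}{K_iK_{i+1}}-1\right)
\ge r\log n-4\log K_r-r>r\log n-5\log K_r\ge c\log n, $$
where we used $K_{i+1}\ge K_i^2$ and $\log K_r>r$. This is a
contradiction, so $n<K_r^5$.

It follows from the definition of $\varphi$ that
$$ \log\log\left(30\varphi(K)^5\right)\le\log(32s)\le
300K\cdot5^{8K}\le2^{30K}. $$
Hence $\log^{(3)}(30K_{i+1}^5)\le30K_i$ for every $i$. Starting
from $n<K_r^5$ we obtain $\log^{(3r)}n\le30K_0$, which
is~(\ref{low}).

\section*{Appendix}

Here we prove the two sampling facts used in Section 2. Both
follow from Hoeffding's inequality~\cite{ho}: the mean of a sample
of $k$ numbers from a list with entries in $[0,1]$, drawn with or
without replacement, exceeds the mean of the list by $\varepsilon$
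or more with probability at most $e^{-2\varepsilon^2k}$. The same
bound holds for deviations downwards.

\medskip
\noindent {\bf 1. Approximate counting.}

The construction is a standard one, compare~\cite{hmp}. Given
$\theta$ and $\eta$, we first build a monotone circuit on $m$ bits
that outputs 0 if the fraction of ones is at most $\theta$, and
outputs 1 if it is at least $\theta+\eta$.

Draw $m'=\lceil m/2\rceil$ independent samples of $k$ inputs, with
replacement. By sorting, compare the fraction of ones in each
sample with $\theta+\eta/2$. On a fixed input of either of the two
kinds, more than a quarter of these tests err with probability at
most $2^{m'}e^{-\eta^2km'/8}$. This is less than $2^{-m}$ for a
suitable $k=O(\eta^{-2})$. So some choice of the samples serves
all such inputs. Repeat the construction on the $m'$ results, now
with $\theta=1/4$ and $\eta=1/2$, and continue until one bit
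remains. The total size is $m\eta^{-O(1)}$.

Build these circuits for all $\theta=i\eta$, $0\le i<1/\eta$, and
negate their outputs. The number of outputs equal to 1, multiplied
by $\eta$, differs from the fraction of ones by at most $\eta$.

\medskip
\noindent {\bf 2. The list of permutations.}

Fix $m$ integers from $[0,w]$. Permute them at random and split
them into $m/b$ blocks, where $b\ge256/\eta$. Suppose that more
than an $\eta$ fraction of the block sums differ from $\mu$ by at
least $bw/8$. Then some $\lceil\eta m/(2b)\rceil$ of them deviate
in the same direction. These blocks contain at least $\eta m/2$
numbers, whose mean differs from the overall mean by at least
$w/8$. Summing over the direction and the set of blocks, we bound
the probability of this event by
$$ 2\cdot2^{m/b}e^{-\eta m/64}\le e^{-\eta m/128}. $$
Take $d>128\eta^{-1}\ln(w+1)$ independent permutations. They all
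fail on the fixed input with probability less than $(w+1)^{-m}$.
There are $(w+1)^m$ inputs, so the required list exists.

\end{document}
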